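\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bw}{\boldsymbol{\omega}}

\begin{document}

\title{A short proof of Erd\H{o}s's conjecture on large prime gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford, Green, Konyagin and Tao, and independently Maynard, proved that Rankin's lower bound for the largest prime gap $G(X)$ below $X$ holds with an arbitrarily large constant. We give a short proof of their theorem, in the stronger form
\[ G(X) \ge \tfrac{1}{300}\log X\log\log X \]
for all large $X$. The only facts about primes that we quote are the estimates of Chebyshev and Mertens. We use a variant of a sieve weight due to OpenAI, and reduce its analysis to two brief computations with independent random variables.
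\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G(X)$ be the greatest difference between two successive primes below $X$. The typical difference is about $\log X$, and Westzynthius \cite{West} showed in 1931 that $G(X)/\log X \to \infty$. Building on work of Erd\H{o}s \cite{Erd}, Rankin \cite{Ran} obtained in 1938 the bound\footnote{Here $\log_j$ is the $j$-fold iterated logarithm. Other notation is collected in Section \ref{not-sec}.}
\[ G(X) \ge (c+o(1)) \frac{\log X\log_2 X\log_4 X}{(\log_3 X)^2} \]
with $c=\frac13$. For the next seventy-six years only the constant changed, reaching $2e^\gamma$ in work of Pintz \cite{Pin}. Erd\H{o}s conjectured that every constant is admissible. This was proved in 2014 by Ford, Green, Konyagin and Tao \cite{FGKT}, using linear equations in primes, and by Maynard \cite{May}, using his multidimensional sieve.

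\begin{thm}[\cite{FGKT}, \cite{May}]\label{mainthm}
Fix $R>0$. Once $X$ is large enough, the interval $[1,X]$ contains a run of at least
\[ R\,\frac{\log X\log_2 X\log_4 X}{(\log_3 X)^2} \]
consecutive composite integers.
\end{thm}

The five authors together \cite{FGKMT} then gained a factor of order $\log_3 X$ over Rankin's bound. Two further methods appeared in 2026. The \emph{tilted sieve} of GPT-5.6 Sol gives $G(X)\gg \log X\log_2 X/\log_4 X$. It is described by Freiberg \cite{Fre}, who isolates an elementary part of it that suffices for Theorem \ref{mainthm}. The \emph{anti-sieve} of OpenAI \cite{OAI} gives
\begin{equation}\label{record}
G(X) \gg \frac{\log X(\log_2 X)^2\log_4 X}{(\log_3 X)^2}.
\end{equation}

The purpose of this paper is to give a simpler proof of Theorem \ref{mainthm}. Since $\log_4 X/(\log_3 X)^2\to0$, it is enough to prove the following.

\begin{thm}\label{explicit}
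For all sufficiently large $X$, the interval $[1,X]$ contains a run of at least $\frac1{300}\log X\log_2 X$ consecutive composite integers, and $G(X)\ge \frac1{300}\log X\log_2 X$.
\end{thm}

This bound is weaker than \eqref{record}, so the contribution lies in the proof, which we now describe. If $Q=\lfloor\sqrt H\rfloor!$, then $Qt+h$ is composite for every composite $h\le H$ and every $t\ge1$. There remain $k=\pi(H)$ linear forms $Qt+h$, one for each prime $h\le H$. The Chinese remainder theorem makes them all composite with $t\le e^{O(k\log k)}$. The discovery of \cite{OAI} is that $t\le e^{O(k)}$ is possible, and this saving gives Theorem \ref{explicit}.

In \cite{OAI} the value of $t$ is found by weighting with the square of a truncated product of divisor sums; we refer to Radomskii \cite[\S3]{Rad} for a detailed version of that argument. The divisibility properties of different forms are not independent, since a large prime divides at most one of them. The weight is a sum over pairwise coprime tuples, and its terms are only approximately orthogonal. One therefore needs a bound for the off-diagonal terms, and a series of coefficient estimates to control the coprimality conditions and the truncation.

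Two observations remove this work. First, the divisibility pattern of the forms has \emph{exactly} the law of a matrix of independent bits, conditioned to have at most one $1$ in each row. We build the weight for the unconditioned matrix, where there are no coprimality conditions and no off-diagonal terms, and pay for the conditioning with one union bound. Second, we compare the truncated weight directly with the untruncated product, which vanishes whenever some form escapes the sieve. One mean square bound for their difference then gives both the main term and the error terms. The only arithmetic information needed about the coefficients is a lower bound for a single sum (Lemma \ref{B-lem}).

In contrast with \cite{FGKT} and \cite{May}, the proof uses nothing about smooth numbers or about primes in progressions or patterns. In contrast with \cite{Fre}, it has no staged random covering, and so needs no estimates for joint survival probabilities or for averages of greatest common divisors.

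\subsection{Acknowledgments}

Theorem \ref{first-red} below is a variant of \cite[Proposition 1.2]{OAI}, which we prove from scratch. From that work we take the coefficients $-1/(B\log r)$, the squared weight with a cutoff on $r_1\cdots r_k$, the use of Rankin's trick at the cutoff, and the comparison of short and complete averages. Weights of this general shape go back to Selberg and to the Maynard--Tao sieve \cite{May-small}. That a crude preliminary sieve suffices for a bound of the strength of Theorem \ref{explicit} can be seen in Shatunov's work on least primes in progressions \cite[Theorem 1]{Sha}. Writing dependent variables as conditioned independent ones is a standard device in probability; see for instance \cite{ABT}. What we believe to be new is the treatment of the weight by the two observations above.

\subsection{Notational conventions}\label{not-sec}

The letter $p$ is reserved for primes. Constants implied by $O(\cdot)$ and $\ll$ are absolute, and $o(1)$ refers to the limit $k\to\infty$ or $X\to\infty$. Random objects are printed in boldface, $\PR$ and $\E$ denote probability and expectation, and $1_E$ is the indicator of an event $E$.

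We quote two classical results (see \cite[Chapter 2]{MV}). They are Chebyshev's bounds
\begin{equation}\label{cheb}
\frac{u}{2\log u}\le \pi(u)\le \frac{2u}{\log u} \qquad (u \text{ sufficiently large})
\end{equation}
and Mertens' formula
\begin{equation}\label{mert}
M(u):=\prod_{p\le u}\Big(1-\frac1p\Big)^{-1}\sim e^\gamma\log u \qquad (u\to\infty),
\end{equation}
in which $e^\gamma<1.8$.

\section{On the prime factors of $k$ linear forms}

Let $k$ be a large integer. Put $z:=e^{\sqrt k}$, and let $\PP$ be the set of primes in $(k^3,z]$. We consider forms $Qt+h_1,\dots,Qt+h_k$, where $Q\ge1$ and $h_1,\dots,h_k\ge0$ are integers such that
\begin{equation}\label{hyp}
\text{no prime $p>k^3$ divides } Q\prod_{i<j}(h_i-h_j).
\end{equation}

Let $\Omega$ be the set of matrices $\omega=(\omega_{p,i})$ with entries in $\{0,1\}$, with rows indexed by $p\in\PP$ and columns by $1\le i\le k$. We write $\omega_i\in\{0,1\}^{\PP}$ for the $i$th column. Each integer $t$ determines a matrix $\omega(t)\in\Omega$, whose $(p,i)$ entry is $1$ precisely when $p\mid Qt+h_i$. We shall be looking for a small $t$ such that $\omega(t)$ has no zero column.

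Let $\bw\in\Omega$ be a random matrix with independent entries satisfying
\[ \PR(\bw_{p,i}=1)=\frac1{p-k+1}, \]
and let $\cN$ be the event that no row of $\bw$ contains more than one $1$.

\begin{lem}\label{model}
If $\mathbf t$ is uniformly distributed modulo $\prod_{p\in\PP}p$, then $\omega(\mathbf t)$ has the law of $\bw$ conditioned on $\cN$.
\end{lem}

\begin{proof}
Under both laws the rows are independent: in the first case by the Chinese remainder theorem, and in the second because $\cN$ imposes a separate condition on each row. By \eqref{hyp}, each form has one root modulo $p\in\PP$ and these $k$ roots are distinct. So row $p$ of $\omega(\mathbf t)$ equals each of the $k$ unit vectors with probability $1/p$, and is zero with probability $(p-k)/p$. Row $p$ of $\bw$ is also $p-k$ times as likely to be zero as to be a given unit vector, and conditioning on $\cN$ discards all its other values.
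\end{proof}

Let $\cR$ be the set of squarefree $r\le z$ with all prime factors in $\PP$, including $r=1$. Define
\[ g(r):=\prod_{p\mid r}\frac1{p-k}\quad(r\in\cR), \qquad B:=\sum_{r\in\cR,\ r>1}\frac{g(r)}{\log r}. \]

\begin{lem}\label{B-lem}
If $k$ is sufficiently large then $B\ge\frac1{11}$.
\end{lem}

\begin{proof}
Sort the integers $n\in(k,z]$ according to the product $r$ of their distinct prime factors exceeding $k^3$. Then $r\in\cR$ and $r\le n$. The sum of $1/n$ over the integers with a given $r$ is at most $M(k^3)\prod_{p\mid r}(p-1)^{-1}\le M(k^3)g(r)$. Using $\log n\ge\log r$ when $r>1$, and $\log n\ge \log k$ when $r=1$, we obtain
\[ M(k^3)\Big(B+\frac1{\log k}\Big)\ge\sum_{k<n\le z}\frac1{n\log n}=\Big(\frac12+o(1)\Big)\log k. \]
By \eqref{mert} this gives $B\ge 1/(6e^\gamma)-o(1)$, and $6e^\gamma<11$.
\end{proof}

\section{Main construction}

We first reduce Theorem \ref{explicit} to a statement about linear forms.

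\begin{thm}[First reduction]\label{first-red}
Let $k$ exceed a suitable absolute constant, and let the integers $Q\ge1$ and $h_1,\dots,h_k\ge0$ satisfy \eqref{hyp}. Then there is a positive integer $t\le e^{143k}$ for which $Qt+h_1,\dots,Qt+h_k$ are all composite.
\end{thm}

\begin{proof}[Proof of Theorem \ref{explicit} assuming Theorem \ref{first-red}]
Take
\[ H:=\big\lceil\tfrac1{300}\log X\log_2X\big\rceil+1,\qquad Q:=\lfloor\sqrt H\rfloor!, \]
and let $h_1,\dots,h_k$ be the primes up to $H$. By \eqref{cheb} we have $H\le k^3$, so that \eqref{hyp} holds, and also $k\le(\frac1{150}+o(1))\log X$. Let $t$ be given by Theorem \ref{first-red}. Every composite $h\le H$ has a prime factor $p\le\sqrt H$, and this $p$ is a proper divisor of $Qt+h$. Hence all of $Qt+2,\dots,Qt+H$ are composite. Since $Q\le H^{\sqrt H}=X^{o(1)}$, these $H-1$ numbers are less than $X^{0.96}$ for large $X$. By \eqref{cheb} there is a prime between $X^{0.96}$ and $X$, so $G(X)\ge H$.
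\end{proof}

Next we pass from the integers to the random matrix $\bw$. When a function on $\Omega$ appears under an expectation, it is understood to be evaluated at $\bw$.

\begin{thm}[Second reduction]\label{second-red}
For all sufficiently large $k$ there is a function $\Phi:\Omega\to\mathbb R$ with the following properties.
\begin{itemize}
\item[(i)] $\Phi(\omega)\le0$ whenever $\omega$ has a zero column.
\item[(ii)] $\Phi$ is a sum of at most $e^{95k}$ functions with values in $[-1,1]$, each depending only on the rows indexed by some set of primes with product at most $e^{46k}$.
\item[(iii)] $\E(\Phi\mid\cN)\ge\frac13$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{first-red} assuming Theorem \ref{second-red}]
Put $T:=\lceil e^{142k}\rceil$. Each summand in (ii), evaluated at $\omega(t)$, is periodic in $t$ with period at most $e^{46k}$. Its average over $T<t\le2T$ therefore differs from its average over a period by at most $2e^{46k}/T$. By Lemma \ref{model} and (iii),
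\[ \frac1T\sum_{T<t\le2T}\Phi(\omega(t))\ge\E(\Phi\mid\cN)-\frac{2e^{141k}}T>0. \]
By (i), there is $t\in(T,2T]$ such that $\omega(t)$ has no zero column. Each $Qt+h_i$ then has a prime factor $p\le z<T$, and so is composite. Finally, $2T\le e^{143k}$.
\end{proof}

We now construct $\Phi$. For $r\in\cR$ and a column $v\in\{0,1\}^\PP$, set
\[ \psi_r(v):=\prod_{p\mid r}\psi_p(v),\qquad \psi_p(v):=\begin{cases} g(p)&\text{if }v_p=0,\\ -1&\text{if }v_p=1.\end{cases} \]
Thus $|\psi_r|\le1$ and $\psi_r(0)=g(r)$. The entry $\bw_{p,i}$ takes the values $0$ and $1$ with probabilities $1/(1+g(p))$ and $g(p)/(1+g(p))$, so $\psi_p(\bw_i)$ has mean $0$ and mean square $g(p)$. By independence,
\begin{equation}\label{orth}
\E\,\psi_r(\bw_i)\psi_{r'}(\bw_i)=g(r)1_{r=r'}\qquad(r,r'\in\cR).
\end{equation}

Define
\[ a(1):=1,\qquad a(r):=-\frac1{B\log r}\quad(r\in\cR,\ r>1), \]
and $a(r):=0$ for $r\notin\cR$. Every $r>1$ in $\cR$ exceeds $k^3$, so by Lemma \ref{B-lem} we have, for large $k$,
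\begin{equation}\label{mono}
|a(pr)|\le|a(r)|\le1\qquad(r\in\cR,\ p\in\PP).
\end{equation}
The definition of $B$ gives
\begin{equation}\label{ident}
\sum_{r\in\cR}a(r)g(r)=0,\qquad \sum_{r\in\cR}a(r)^2g(r)\log r=\frac1B\le11.
\end{equation}
Put
\[ f(v):=\sum_{r\in\cR}a(r)\psi_r(v),\qquad F(\omega):=\prod_{i=1}^kf(\omega_i). \]
The first identity in \eqref{ident} says that $f(0)=0$. Hence \emph{$F$ vanishes on every matrix with a zero column}. By \eqref{orth} and the independence of the columns,
\[ \E F^2=A^k,\qquad\text{where }A:=\E f(\bw_1)^2=\sum_{r\in\cR}a(r)^2g(r)\ge1. \]
To obtain property (ii) we multiply out $F$ and keep only part of the expansion, namely
\begin{equation}\label{W-def}
W(\omega):=\sum_{\substack{r_1,\dots,r_k\in\cR\\ r_1\cdots r_k\le D}}\ \prod_{i=1}^ka(r_i)\psi_{r_i}(\omega_i),\qquad D:=e^{23k}.
\end{equation}
The next two lemmas, proved in Section \ref{sec:prob}, show that little is lost by this truncation or by restricting to $\cN$.

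\begin{lem}\label{tail}
For large $k$ we have $\E(F-W)^2\le e^{-\sqrt k}A^k$.
\end{lem}

\begin{lem}\label{collide}
For large $k$ we have $\E F^21_{\cN}\ge(1-32/k)A^k$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{second-red} assuming Lemmas \ref{tail} and \ref{collide}]
Let $W_i(\omega)$ be the value of $W$ at the matrix obtained from $\omega$ by replacing its $i$th column with zero, and take
\[ \Phi:=W^2-\sum_{i=1}^kW_i^2. \]
If $\omega_i=0$ then $W(\omega)=W_i(\omega)$. This proves (i).

The number of terms in \eqref{W-def} is at most
\[ \sum_{r_1,\dots,r_k\ge1}\Big(\frac{D}{r_1\cdots r_k}\Big)^2=D^2\zeta(2)^k\le e^{47k}. \]
Each takes values in $[-1,1]$ and depends only on the rows $p\mid r_1\cdots r_k$. The same is true of the terms of each $W_i$. Expanding the squares gives (ii), because $(k+1)e^{94k}\le e^{95k}$ and $D^2=e^{46k}$.

For (iii), note that $g(p)\le2/p$ on $\PP$, so by \eqref{mert}
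\[ \PR(\bw_i=0)^{-1}=\prod_{p\in\PP}(1+g(p))\le M(z)^2\ll k. \]
The columns of $\bw$ are independent, and $F=0$ when $\bw_i=0$. Lemma \ref{tail} therefore gives
\[ \E W_i^2=\E(W^2\mid\bw_i=0)=\E\big((F-W)^2\mid\bw_i=0\big)\le\frac{\E(F-W)^2}{\PR(\bw_i=0)}\ll ke^{-\sqrt k}A^k. \]
Since $W^2\ge\frac12F^2-(F-W)^2$, this bound and the two lemmas yield
\[ \E\,\Phi1_{\cN}\ge\frac12\E F^21_{\cN}-\E(F-W)^2-\sum_{i=1}^k\E W_i^2\ge\Big(\frac12-o(1)\Big)A^k\ge\frac13 \]
for large $k$. Dividing by $\PR(\cN)\le1$ gives (iii).
\end{proof}

\section{Probability estimates}\label{sec:prob}

\subsection{Proof of Lemma \ref{tail}}

By \eqref{orth} and the independence of the columns, the products $\prod_i\psi_{r_i}(\bw_i)$ attached to distinct tuples $(r_1,\dots,r_k)\in\cR^k$ are orthogonal. With $\eta:=1/\sqrt k$, it follows that
\[ \E(F-W)^2=\sum_{\substack{r_1,\dots,r_k\in\cR\\ r_1\cdots r_k>D}}\ \prod_{i=1}^ka(r_i)^2g(r_i)\le D^{-\eta}\Big(\sum_{r\in\cR}a(r)^2g(r)r^\eta\Big)^k. \]
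For $r\in\cR$ we have $0\le\eta\log r\le1$, and so $r^\eta\le1+2\eta\log r$. By \eqref{ident} and $A\ge1$, the last sum is at most $A+22\eta\le Ae^{22\eta}$. Hence
\[ \E(F-W)^2\le e^{-23k\eta}A^ke^{22k\eta}=e^{-\sqrt k}A^k, \]
as claimed. \qed

\subsection{Proof of Lemma \ref{collide}}

Fix $p\in\PP$ and $1\le i\le k$. On the event $\bw_{p,i}=1$ we have $\psi_p(\bw_i)=-1$, and so
\[ f(\bw_i)=\sum_{r\in\cR,\ p\nmid r}\big(a(r)-a(pr)\big)\psi_r(\bw_i). \]
The right-hand side is independent of $\bw_{p,i}$, and by \eqref{orth} and \eqref{mono} its mean square is at most $4A$. Since $\PR(\bw_{p,i}=1)\le2/p$, we get
\[ \E f(\bw_i)^21_{\bw_{p,i}=1}\le\frac{8A}p. \]
If $\cN$ fails, then $\bw_{p,i}=\bw_{p,j}=1$ for some $p\in\PP$ and some $i<j$. By the union bound and the independence of the columns,
\[ \E F^2(1-1_{\cN})\le\binom k2\sum_{p>k^3}\Big(\frac{8A}p\Big)^2A^{k-2}\le\frac{32}kA^k. \]
This proves the lemma, and with it Theorems \ref{mainthm} and \ref{explicit}. \qed

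\section{Further comments}

The choice of $a(r)$ has a simple explanation. The condition $f(0)=0$ forces $\sum_{r>1}a(r)g(r)=-1$. The proof of Lemma \ref{tail} then needs $\log D$ to be of order $k\sum_r a(r)^2g(r)\log r$. By the Cauchy--Schwarz inequality this last sum is at least $1/B$, with equality for the coefficients used here. If only prime values of $r>1$ were allowed, $B$ would have order $1/\log k$, and we would do no better than the Chinese remainder theorem.

Theorem \ref{first-red} is also strong enough to serve as the translation step in the proof of \eqref{record}. Let $x$ be large, let $Q=\prod_{p\le x}p$, let $b\ge0$ be an integer, and let $S$ be a set of at most $x/143$ integers in $[1,x^2]$. Enlarge $S$ within $[1,x^2]$ to have $k=\lfloor x/143\rfloor$ elements. Then \eqref{hyp} holds for the shifts $b+s$, so some positive integer $t\le e^x$ makes $Qt+b+s$ composite for all $s\in S$. The additional gain in \eqref{record} comes from choosing $b$ by the Erd\H{o}s--Rankin construction.

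All constants in our proof are effective. Like \cite{OAI}, the argument uses prime factors much larger than $\log X$. It therefore gives no lower bound for the length $Y(x)$ of the longest interval that can be covered by one residue class modulo each prime $p\le x$. Such a bound is the intermediate step through which \cite{FGKT}, \cite{May} and \cite{Fre} reach Theorem \ref{mainthm}.

\end{document}
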